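\documentclass[leqno,a4paper]{amsart}
\usepackage[text={13cm,21cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Localized sublinear damping: a short proof]{A short proof of extinction and decay for a conservation law with localized sublinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besse, Carles and Ervedoza found two regimes for a scalar conservation law on the circle with a sublinear damping acting on an interval. When the speed at the origin is nonzero, solutions vanish in finite time. When the origin is a non-degenerate critical point of the flux, they decay like $1/t$ and vanish on the damping interval, except in a shrinking boundary layer. We derive both results from one weighted entropy inequality, applied with two explicit weights. The proof is self-contained, gives explicit constants, and uses neither characteristics nor a comparison principle.
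\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the large time behavior of solutions to
\begin{equation}\label{eq:main}
\partial_t u+\partial_x\big(f(u)\big)+a(x)\frac{u}{|u|^\alpha}=0
\quad\text{in }\R_+\times\T,\qquad u_{\mid t=0}=u_0,
\end{equation}
where $\T=\R/\Z$, the flux $f:\R\to\R$ is smooth, and $0<\alpha\le1$. The last term models friction, of Coulomb type if $\alpha=1$. Without the flux, a positive solution obeys
\begin{equation}\label{eq:ode}
\partial_t\Big(\frac{u^\alpha}{\alpha}\Big)=-a(x),
\end{equation}
so it reaches zero in finite time wherever $a>0$. First order equations with monotone absorption, and the supports of their solutions, were studied by D\'iaz and V\'eron \cite{DV}. Besse, Carles and Ervedoza \cite{BCE} treated the situation where the friction is present on part of the circle only, so that the flux has to carry the solution to it. Our purpose is to give a short proof of their results, in the following setting.

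\begin{assumption}\label{hyp:a}
The coefficient $a\in L^\infty(\T)$ is nonnegative, and $a\ge\delta$ on some nonempty open interval $\omega\subset\T$, for some $\delta>0$.
\end{assumption}

\subsection{Cauchy problem}

One definition covers all values of $\alpha$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is a function $u\in\mathscr C^0(\R_+;L^1(\T))$, bounded on bounded time intervals, with $u(0)=u_0$ and the following property. There is $h\in L^\infty_{\rm loc}(\R_+\times\T)$, equal to $a\,u/|u|^\alpha$ on $\{u\ne0\}$, such that
\begin{equation}\label{eq:entropy}
\int_0^\infty\!\!\int_\T\big(\eta(u)\partial_t\psi+q(u)\partial_x\psi-\eta'(u)h\psi\big)\,dx\,dt\ge0
\end{equation}
whenever $\eta\in\mathscr C^1(\R)$ is convex, $q'=f'\eta'$, and $\psi\ge0$ is Lipschitz with compact support in $\R_+\times\T$ and vanishes at $t=0$.
\end{definition}

The admissible weak solutions of \cite{BCE} are solutions in this sense, including those defined in the manner of Filippov for $\alpha=1$. (As $u$ is bounded, the growth of $\eta$ at infinity is immaterial.) They exist and are unique for $u_0\in L^\infty(\T)$ if $a$ also satisfies a condition of bounded variation type \cite[Proposition~1.4]{BCE}. We use neither this fact nor this condition: the estimates below hold for every solution.

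\subsection{Extinction results}

The next three statements contain Proposition~1.7, Theorem~1.8 and Theorem~1.9 of \cite{BCE}, respectively. The first is the model case.

\begin{proposition}[Damping on the whole circle]\label{prop:everywhere}
If $a\ge\delta>0$ on $\T$, every solution of \eqref{eq:main} vanishes for $t\ge\|u_0\|_{L^\infty(\T)}^\alpha/(\alpha\delta)$.
\end{proposition}

For a localized damping, we fix $K>0$, take data such that
\begin{equation}\label{eq:data}
\|u_0\|_{L^\infty(\T)}\le K,
\end{equation}
and set
\begin{equation}\label{eq:B}
\bar a=\int_\T a(x)\,dx>0,\qquad \Lambda=\max_{[-K,K]}|f'|,\qquad B=1+\frac{\Lambda K^\alpha}{\alpha\bar a}.
\end{equation}

\begin{theorem}[Transport case]\label{thm:transport}
Let Assumption~\ref{hyp:a} hold, and suppose that $f'$ has no zero in $[-K,K]$. Every solution of \eqref{eq:main} with \eqref{eq:data} satisfies
\[
u(t)=0\quad\text{a.e. on }\T,\qquad\text{for all }t\ge\frac{B}{\min_{[-K,K]}|f'|}.
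\]
\end{theorem}

The main result deals with fluxes like that of Burgers, $f(u)=u^2/2$, for which small values travel slowly.

\begin{theorem}[Degenerate case]\label{thm:degenerate}
Let Assumption~\ref{hyp:a} hold, and suppose that
\begin{equation}\label{eq:flux}
f'(0)=0,\qquad \min_{[-K,K]}|f''|>0.
\end{equation}
There are $t_*,C>0$ and nonempty open intervals $\omega(t)\subset\omega$, $t\ge t_*$, such that every solution of \eqref{eq:main} with \eqref{eq:data} satisfies, for all $t\ge t_*$,
\[
\|u(t)\|_{L^\infty(\T)}\le\frac Ct,\qquad u(t)=0\ \text{ a.e. on }\omega(t),\qquad|\omega\setminus\omega(t)|\le\frac{C}{t^{1+\alpha}}.
\]
\end{theorem}

In \cite{BCE}, Theorem~\ref{thm:transport} is obtained in three stages: exponential decay, extinction of small solutions on an interval, and spreading of that interval. Remark~4.3 there asks for a direct proof by Lyapunov functionals, which we supply. The proof of Theorem~\ref{thm:degenerate} in \cite{BCE}, the only earlier one known to us, is considerably longer. The problem is reduced by comparison to a constant datum and $a=\delta\mathbf 1_\omega$. That particular solution is built region by region from its characteristics, and shown to be continuous and piecewise $\mathscr C^1$. The boundary of its zero set is then described, and its successive passages through $\omega$ are estimated.

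Our argument does not need to know the solution. Suppose that a function $\Phi(t,x)$ satisfies
\[
\partial_t\Phi+f'(s)\,\partial_x\Phi\le a(x)
\]
for all values $s$ under consideration. By analogy with \eqref{eq:ode}, one expects $u^\alpha/\alpha+\Phi$ to decrease along the flow, so that these values cannot survive where $\Phi$ is large. Lemma~\ref{lem:criterion} proves this directly from \eqref{eq:entropy}, with the test function $e^{p\Phi}$ and an entropy growing like $e^{pu^\alpha/\alpha}$. A first choice of $\Phi$ shows that values moving at speed at least $\lambda$ are gone by time $B/\lambda$. This gives both Theorem~\ref{thm:transport} and the rate $1/t$. A second choice gives the boundary layer.

The method has several antecedents. Lyapunov functionals with exponential weights are standard in the stabilization of hyperbolic systems \cite{CAB}. For entropy solutions they are combined with the entropies $|u|^p$, $p\to\infty$, in \cite[Section~4]{BCE}, which is the closest argument to ours, and in \cite{BCH}. Sending the rate of the weight to infinity to get a finite time result is an idea found in Donadello and Perrollaz \cite{DP} and in Coron and Nguyen \cite{CN}. Our first weight uses the familiar averaging of a damping coefficient along a flow (compare \cite{Sj}). The second is a version of Kru\v{z}kov's cone of dependence \cite{Kr}; see also \cite{Po}. What we add is an entropy matched to the sublinear damping and truncated at an arbitrary level, which lets one computation cover both regimes.

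\subsection{Outline of the paper}

Section~\ref{sec:criterion} contains the weighted estimate and Proposition~\ref{prop:everywhere}. Theorems~\ref{thm:transport} and~\ref{thm:degenerate} are proved in Sections~\ref{sec:transport} and~\ref{sec:degenerate}. Section~\ref{sec:other} comments on other fluxes.

\section{Maximum principle and extinction criterion}\label{sec:criterion}

Let $u$ be a solution of \eqref{eq:main}. Then $-u$ is a solution for the flux $s\mapsto-f(-s)$, whose derivative is $f'(-s)$. This change preserves the hypotheses of the results above and the constants \eqref{eq:B}, so it will be enough to bound $u$ from above.

Let $0\le t_0<t_1$, and let $\psi\ge0$ be Lipschitz on $[t_0,t_1]\times\T$. In \eqref{eq:entropy}, multiply $\psi$ by piecewise affine cut-offs in time increasing to $\mathbf 1_{(t_0,t_1)}$. Since $u$ is continuous in $L^1(\T)$, we get in the limit
\begin{equation}\label{eq:entropy2}
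\Big[\int_\T\eta(u)\psi\,dx\Big]_{t=t_0}^{t=t_1}
\le\int_{t_0}^{t_1}\!\!\int_\T\big(\eta(u)\partial_t\psi+q(u)\partial_x\psi-\eta'(u)h\psi\big)\,dx\,dt.
\end{equation}
For $\psi=1$ and $\eta(z)=(z-M)_+^2$ with $M\ge0$, the right hand side is nonpositive. This is the maximum principle:
\begin{equation}\label{eq:max}
u(t_0)\le M\ \text{a.e.}\quad\Longrightarrow\quad u(t)\le M\ \text{a.e., for all }t\ge t_0.
\end{equation}

\begin{lemma}[Extinction criterion]\label{lem:criterion}
Let $0\le t_0<t_1$ and $0\le k\le M$, and suppose that $u(t_0)\le M$ a.e. Let $\Phi$ be a Lipschitz function on $[t_0,t_1]\times\T$ such that $\Phi(t_0,\cdot)\le0$ and, for almost every $(t,x)$,
\begin{equation}\label{eq:HJ}
\partial_t\Phi+f'(s)\,\partial_x\Phi\le a(x)\qquad\text{for all }s\in[k,M].
\end{equation}
Then $u(t_1)\le k$ a.e. on the set $\{x\in\T:\ \Phi(t_1,x)>M^\alpha/\alpha\}$.
\end{lemma}

\begin{proof}
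Fix $p>0$. Put $\eta(z)=q(z)=0$ for $z\le k$, and for $z>k$,
\[
\eta(z)=\int_k^z(s-k)\,e^{ps^\alpha/\alpha}\,ds,\qquad q(z)=\int_k^zf'(s)\,\eta'(s)\,ds.
\]
The derivative $\eta'$ is continuous, nonnegative and nondecreasing, so $\eta$ is a convex entropy of class $\mathscr C^1$. As $(s-k)s^{1-\alpha}$ increases with $s\ge k$, we have for $z>k$
\begin{equation}\label{eq:key}
p\,\eta(z)=\int_k^z(s-k)s^{1-\alpha}\,\frac{d}{ds}\big(e^{ps^\alpha/\alpha}\big)\,ds
\le(z-k)z^{1-\alpha}e^{pz^\alpha/\alpha}=z^{1-\alpha}\eta'(z).
\end{equation}

We use \eqref{eq:entropy2} with $\psi=e^{p\Phi}$. The integrand on the right is zero where $u\le k$. Elsewhere $k<u\le M$ by \eqref{eq:max}, and $h=au^{1-\alpha}$ because $u>0$. By \eqref{eq:HJ} and \eqref{eq:key}, the integrand is then
\begin{multline*}
e^{p\Phi}\Big(p\int_k^u\big(\partial_t\Phi+f'(s)\,\partial_x\Phi\big)\eta'(s)\,ds-a\,u^{1-\alpha}\eta'(u)\Big)\\
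\le a\,e^{p\Phi}\big(p\,\eta(u)-u^{1-\alpha}\eta'(u)\big)\le0.
\end{multline*}
Since $\Phi(t_0,\cdot)\le0$, $u(t_0)\le M$ and $|\T|=1$, it follows that
\[
\int_\T e^{p\Phi(t_1,x)}\eta\big(u(t_1,x)\big)\,dx\le\eta(M)\le\frac{M^2}{2}\,e^{pM^\alpha/\alpha}.
\]
Now $\eta(z)\ge\frac12(z-k)_+^2$, and therefore
\[
\int_\T e^{p(\Phi(t_1,x)-M^\alpha/\alpha)}\,\big(u(t_1,x)-k\big)_+^2\,dx\le M^2.
\]
Let $p\to\infty$. By monotone convergence, $(u(t_1)-k)_+$ must vanish a.e. where the exponent is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:everywhere}]
Take $t_0=0$, $k=0$, $M=\|u_0\|_{L^\infty(\T)}$ and $\Phi=\delta t$ in Lemma~\ref{lem:criterion}, for $u$ and for $-u$. This gives $u(t)=0$ for $t>M^\alpha/(\alpha\delta)$, and the endpoint follows by continuity in $L^1(\T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:transport}: the transport case}\label{sec:transport}

Theorem~\ref{thm:transport} is the case $k=0$ of the following lemma. Positive levels $k$ will serve in the next section.

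\begin{lemma}\label{lem:speed}
Let $u$ be a solution of \eqref{eq:main} with \eqref{eq:data}, and let $0\le k<K$. If $|f'(s)|\ge\lambda>0$ whenever $k\le|s|\le K$, then
\[
\|u(t)\|_{L^\infty(\T)}\le k\qquad\text{for all }t\ge B/\lambda.
\]
\end{lemma}

\begin{proof}
On $[k,K]$, the function $f'$ has a constant sign $\sigma\in\{-1,1\}$. Since $a-\bar a$ has mean zero, there is a Lipschitz function $P$ on $\T$ with
\[
P'=\sigma(a-\bar a),\qquad\max_\T P=0.
\]
For $0\le x\le y\le1$, both $\int_x^ya$ and $\bar a(y-x)$ lie in $[0,\bar a]$. Hence $|P(y)-P(x)|\le\bar a$, and $P\ge-\bar a$. Define
\[
\Phi(t,x)=\frac{\lambda\bar a\,t+P(x)}{\Lambda}.
\]
Then $\Phi(0,\cdot)\le0$, and for $s\in[k,K]$,
\[
\partial_t\Phi+f'(s)\,\partial_x\Phi
=\frac{\big(\lambda-|f'(s)|\big)\bar a+|f'(s)|\,a(x)}{\Lambda}\le a(x).
\]
If $t>B/\lambda$, then $\Phi(t,\cdot)\ge\bar a(\lambda t-1)/\Lambda>K^\alpha/\alpha$ on the whole circle. Lemma~\ref{lem:criterion}, with $t_0=0$ and $M=K$, yields $u(t)\le k$ a.e. The same holds for $-u$, and for $t=B/\lambda$ by continuity in $L^1(\T)$.
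\end{proof}

\begin{remark}
As $\bar a\ge\delta|\omega|$, the constant $B$ tends to $1$ when $\delta\to\infty$. Thus Theorem~\ref{thm:transport} also contains the feedback result \cite[Proposition~4.4]{BCE}: a large gain brings the extinction time below $(1+\gamma)/\min_{[-K,K]}|f'|$, for any given $\gamma>0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:degenerate}: the degenerate case}\label{sec:degenerate}

Let $\beta_-$ and $\beta_+$ be the minimum and the maximum of $|f''|$ on $[-K,K]$. By \eqref{eq:flux} and the mean value theorem, $\beta_->0$ and
\begin{equation}\label{eq:beta}
\beta_-|s|\le|f'(s)|\le\beta_+|s|\qquad\text{for }|s|\le K.
\end{equation}

\subsection{Uniform decay}

Given $t>0$, let $k=B/(\beta_-t)$. If $k<K$, Lemma~\ref{lem:speed} applies with $\lambda=\beta_-k=B/t$. If $k\ge K$, we use \eqref{eq:max} instead. In both cases,
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty(\T)}\le\frac{B}{\beta_-t}.
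\end{equation}

\subsection{The boundary layer}

After a translation, $\omega=(0,A)$ with $0<A\le1$. Let $d(x)$ be the distance from $x$ to $\T\setminus\omega$. For $t_1>0$, put
\[
t_0=\frac{t_1}{2},\qquad M=\frac{2B}{\beta_-t_1},\qquad\ell=\frac{\beta_+M^{1+\alpha}}{\alpha\delta}.
\]
Both $M$ and $\ell$ tend to zero as $t_1\to\infty$. We may therefore choose $t_*$, independently of $u$, so that for all $t_1\ge t_*$,
\begin{equation}\label{eq:tstar}
M\le K,\qquad \frac{M^\alpha}{\alpha}<\frac{\delta t_1}{2},\qquad2\ell<A.
\end{equation}
Fix such a $t_1$. By \eqref{eq:decay}, $|u(t_0)|\le M$ a.e. On $[t_0,t_1]\times\T$, define
\[
\Phi(t,x)=\delta\,\min\Big\{t-t_0,\ \frac{d(x)}{\beta_+M}\Big\}.
\]
This function is Lipschitz, and it vanishes at $t=t_0$ and for $x\notin\omega$. For $x\in\omega$ we have, almost everywhere, either
\[
\partial_t\Phi=\delta,\ \ \partial_x\Phi=0,\qquad\text{or}\qquad\partial_t\Phi=0,\ \ |\partial_x\Phi|=\frac{\delta}{\beta_+M}.
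\]
Since $|f'(s)|\le\beta_+M$ for $|s|\le M$, we obtain
\[
\partial_t\Phi+f'(s)\,\partial_x\Phi\le\delta\,\mathbf 1_\omega(x)\le a(x)\qquad\text{for all }s\in[-M,M].
\]
So Lemma~\ref{lem:criterion} applies with $k=0$ to both $u$ and $-u$, and $u(t_1)=0$ a.e. where $\Phi(t_1,\cdot)>M^\alpha/\alpha$. By \eqref{eq:tstar}, this set is the nonempty open interval
\[
\omega(t_1):=\{d>\ell\}=(\ell,A-\ell).
\]
Finally,
\[
|\omega\setminus\omega(t_1)|=2\ell=\frac{2\beta_+}{\alpha\delta}\Big(\frac{2B}{\beta_-}\Big)^{1+\alpha}\frac1{t_1^{1+\alpha}}.
\]
Together with \eqref{eq:decay}, this proves Theorem~\ref{thm:degenerate}.\qed

\section{Other fluxes and an open problem}\label{sec:other}

Condition \eqref{eq:flux} entered only through \eqref{eq:beta}, so convexity plays no role. Suppose more generally that, for some $m\ge1$ and $\beta_\pm>0$,
\[
\beta_-|s|^m\le|f'(s)|\le\beta_+|s|^m\qquad\text{for }|s|\le K.
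\]
Section~\ref{sec:degenerate} then goes through with $k^m=B/(\beta_-t)$, $M^m=2B/(\beta_-t_1)$, and the speed $\beta_+M^m$ in place of $\beta_+M$, so that $\ell=\beta_+M^{m+\alpha}/(\alpha\delta)$. The conclusion is
\[
\|u(t)\|_{L^\infty(\T)}\le C\,t^{-1/m},\qquad|\omega\setminus\omega(t)|\le C\,t^{-1-\alpha/m}.
\]

An example with $m=1$ is the Buckley--Leverett flux with parameter $\kappa>0$,
\[
f(s)=\frac{s^2}{s^2+\kappa(1-s)^2},\qquad f'(s)=\frac{2\kappa s(1-s)}{\big(s^2+\kappa(1-s)^2\big)^2}.
\]
It satisfies \eqref{eq:beta} for every $K<1$, so the conclusions of Theorem~\ref{thm:degenerate} hold for it whenever $\|u_0\|_{L^\infty(\T)}<1$. The simulations in \cite[Section~6.1]{BCE} start from $u_0=1.25$, beyond the second zero of $f'$. Lemma~\ref{lem:speed} does not carry the solution across a level of zero speed, and we leave that case open.

\end{document}
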